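\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ECn}{\mathbf{EC_n}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\live}[1]{\overline{#1}}
\newcommand{\alive}[1]{\mathsf{alive}(#1)}
\newcommand{\dead}[1]{\mathsf{dead}(#1)}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\AP}{\mathsf{AP}}

\title{Timestamps Instead of Unraveling for\\
Simplicial Models of Distributed Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault, Kniazev, Ledent and Rajsbaum interpreted distributed knowledge
on semi-simplicial sets. They matched these models with Kripke-style
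pseudo-models, and axiomatized them together with several sub-classes.
The hardest step, that simplicial complexes require no further axiom,
is proved by unraveling a model into an infinite tree.
In this paper, we give a short self-contained proof of these results.
Unraveling is replaced by a one-line rule: each agent holds a timestamp
and the name of a world, and the knowledge of a group is read from its
most recent member.
This construction preserves every sub-class, so one argument yields
strong completeness for all of them, on semi-simplicial sets and on
simplicial complexes alike.
With bounded timestamps, it turns a finite model into a bisimilar
finite simplicial complex, of polynomial size for a fixed set of agents.
\end{abstract}

\section{Introduction}

In a simplicial model of epistemic logic, vertices are local states of
agents, and a world is a simplex of compatible local states~\cite{GLR}.
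A group~$U$ has \emph{distributed knowledge} of a formula when it holds
in all worlds that share the $U$-colored face of the current one.
Goubault, Kniazev, Ledent and Rajsbaum~\cite{GKLR} extended this semantics
to semi-simplicial sets, where distinct faces may have the same vertices.
They established two central results about their \emph{epistemic covering
models}.
(i)~These models form the same category as \emph{generalized epistemic
models}, which have one primitive relation~$\sim_U$ for each group.
(ii)~They are axiomatized by a logic~$\ECn$. The natural sub-classes
(proper, pure, minimal, maximal, without empty worlds) cost one axiom
each, whereas simplicial complexes cost none, because every model is
bisimilar to one based on a simplicial complex.

We prove (i) in Theorem~\ref{thm:equiv} and (ii) in
Theorem~\ref{thm:main}, using no result of~\cite{GKLR}.
The first amounts to describing a surjection by its kernel. Most of the
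second is the textbook canonical model. The real difficulty is the
passage to simplicial complexes, that is, arranging that
${\sim_U}=\bigcap_{a\in U}{\sim_a}$. This is where our proof is new
(Theorem~\ref{thm:stamp}).

The idea is to give each agent a \emph{record}, made of a timestamp and
the name of a world, subject to one rule:
\begin{quote}
\emph{In every group, the world named by a most recent record is
indistinguishable, for that group, from the actual world.}
\end{quote}
By pooling its records, a group therefore learns all that it is supposed
to know. It learns nothing more, since the agents outside the group might
hold newer records, naming any world that the group considers possible.
These two observations are the forth and back conditions of a
bisimulation.

Earlier proofs that we know of follow two routes.
The first, used in~\cite{GKLR}, is \emph{unraveling}; see~\cite{FHV,HM}
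for the early completeness proofs.
Worlds become finite paths, relations are obtained by a closure operation,
and the intersection property comes from uniqueness of reduced paths in
a tree. W\'ang and \AA gotnes~\cite{WA} shorten this by building the tree
directly from maximal consistent sets, and Zolin~\cite{Zolin} treats many
base logics uniformly. Unraveling is still the method used
in~\cite{MLS}. The unraveled model of~\cite{GKLR} is infinite and is not
proper, so proper simplicial complexes need additional work, carried out
in~\cite{Faulty}.
The second route is \emph{copying}~\cite{GP,Vak}. In the form used by
Balbiani~\cite{Bal}, a copy of a world carries a set of worlds for every
pair (group, agent), and copies are related by equations between
symmetric differences. Bjorndahl and Sink~\cite{BS} use a related product
to make individual relations proper.

Our construction also makes copies of worlds, but it uses one record per
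agent, and needs no paths, closures or equations.
Group relations are \emph{defined} as agreement of records, so the
intersection property and the preservation of properness are immediate.
Letting the largest number win is an old device elsewhere: it appears in
multi-writer registers~\cite{VA} and in Maskin's integer
game~\cite{Maskin}. We are not aware of an earlier use for the present
problem. The bounded timestamps that give finite models
(Theorem~\ref{thm:finite}) are those of Israeli and Li~\cite{IL}.

One correction is needed along the way. The formula saying that the empty
group is alive holds in all coverings, but is not provable in~$\ECn$.
Some statements of~\cite{GKLR} must therefore include it as an axiom;
see Remarks~\ref{rem:iso} and~\ref{rem:empty}.

\paragraph*{Plan of the paper}
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:equiv} relates frames and coverings, and
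Section~\ref{sec:props} matches their properties with axioms.
Section~\ref{sec:axiom} contains the timestamp construction, the
completeness theorem, and the finite version of the construction.

\section{Preliminaries}
\label{sec:prelim}

The notions of this section come from~\cite{GKLR}, except for the
adjective ``grounded''.

\subsection{Generalized epistemic models}

Fix a set $A$ of $n\geq 1$ agents and a countable set $\AP$ of atoms.
Formulas are built from atoms using $\neg$, $\land$, and an operator
$D_U$ for each $U\subseteq A$. We write $U^c=A\setminus U$ and
\[
\alive{U}:=\neg D_U\false,\qquad
\dead{U}:=\textstyle\bigwedge_{a\in U}D_{\{a\}}\false .
\]

\begin{definition}
A \emph{(generalized epistemic) frame} is a set $M$ of worlds with, for
each $U\subseteq A$, a symmetric and transitive relation~$\sim_U$,
such that:
\begin{itemize}
\item[(a)] if $U\subseteq V$, then ${\sim_V}\subseteq{\sim_U}$;
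\item[(b)] if $w\sim_U w$ and $w\sim_V w$, then $w\sim_{U\cup V}w$.
\end{itemize}
It is \emph{grounded} if $w\sim_\varnothing w$ for all~$w$.
A \emph{model} is a frame with a valuation $L(w)\subseteq\AP$ for each
world. A \emph{morphism} of models is a function $g$ that preserves each
$\sim_U$ and satisfies $L(w)\subseteq L'(g(w))$.
\end{definition}

Atoms and Boolean connectives have their usual meaning, and
$w\models D_U\varphi$ when $w'\models\varphi$ for all $w'$ such that
$w\sim_U w'$. The set of agents \emph{alive} in $w$ is
$\live w=\{a\mid w\sim_a w\}$, where $\sim_a$ abbreviates $\sim_{\{a\}}$.
By symmetry and transitivity, $w\sim_U w'$ implies $w\sim_U w$ and
$w'\sim_U w'$. By (a) and~(b),
\begin{equation}\label{eq:live}
w\sim_U w\quad\text{iff}\quad
w\sim_\varnothing w\ \text{ and }\ U\subseteq\live w,
\end{equation}
and the clause $w\sim_\varnothing w$ is redundant when
$U\neq\varnothing$. We use these facts freely.

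A function $\pi$ between models is a \emph{functional bisimulation} if it
leaves valuations unchanged and, for every~$U$:
\begin{itemize}
\item (forth) $s\sim_U s'$ implies $\pi(s)\sim_U\pi(s')$;
\item (back) if $\pi(s)\sim_U w'$, then $w'=\pi(s')$ for some $s'$ with
$s\sim_U s'$.
\end{itemize}
The two conditions say that $\pi$ maps the $U$-successors of $s$ onto
those of $\pi(s)$. By induction on formulas, $s$ and $\pi(s)$ therefore
satisfy the same formulas.

\subsection{Epistemic covering models}

A \emph{cset} (chromatic augmented semi-simplicial set) $E$ is a presheaf
on the poset of subsets of~$A$. Thus it has a set $E(U)$ of
\emph{$U$-simplices}, of dimension $|U|-1$, for each $U\subseteq A$, and
functorial face maps $\partial_U:E(V)\to E(U)$ for $U\subseteq V$.
A simplex is \emph{maximal} if it is not a proper face of another.
The cset is \emph{projective} if each simplex $x$ is a face of exactly one
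maximal simplex~${\uparrow}x$. It is a \emph{simplicial complex} if each
simplex of dimension $\geq0$ is determined by its vertices.

\begin{definition}
A \emph{covering model} is a surjective map of csets $f:E\to B$, with $E$
projective, together with a label $\ell(w)\subseteq\AP$ for each maximal
simplex $w$ of~$E$. These maximal simplices are its \emph{worlds}.
A \emph{morphism} is a pair of maps $\alpha_E:E\to E'$ and
$\alpha_B:B\to B'$ with $f'\alpha_E=\alpha_B f$ and
$\ell(w)\subseteq\ell'({\uparrow}\alpha_E(w))$ for all worlds~$w$.
\end{definition}

Here $w\models D_U\varphi$ when $w'\models\varphi$ for every world $w'$
such that $f(w)$ and $f(w')$ have a common $U$-face.

\section{Epistemic frames and epistemic coverings}
\label{sec:equiv}

Given a grounded model $M$, let $M_U=\{w\mid U\subseteq\live w\}$.
By~\eqref{eq:live}, $\sim_U$ is an equivalence relation on~$M_U$.
Define $\sigma(M)$ to be the family of quotient maps
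\[
E(U)=M_U\ \longrightarrow\ M_U/{\sim_U}=B(U),
\]
labelled by~$L$. The face maps of $E$ are the inclusions, and those of
$B$ are $[w]_V\mapsto[w]_U$, which is well defined by~(a).
We say that $\sigma(M)$ is in \emph{normal form}.

\begin{theorem}\label{thm:equiv}
The map $\sigma$ extends to an isomorphism from the category of grounded
models to the category of covering models in normal form, and preserves
satisfaction. Every covering model is canonically isomorphic to one in
normal form.
\end{theorem}

\begin{IEEEproof}
The simplex $w\in E(U)$ is a face of just one maximal simplex, namely
$w\in E(\live w)$. So $\sigma(M)$ is a covering model with the same worlds
as~$M$. The images of $w$ and $w'$ share a $U$-face exactly when
$w\sim_U w'$. Hence $\sigma$ preserves satisfaction and is injective on
objects.

Consider a morphism $\sigma(M)\to\sigma(M')$. Its top component is a
family of maps $M_U\to M'_U$ commuting with inclusions. This is the same
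as one function $g:M\to M'$ with $g(M_U)\subseteq M'_U$ for all~$U$.
Such a function descends to the quotients, necessarily uniquely, iff it
preserves each~$\sim_U$; and preserving $\sim_U$ already implies
$g(M_U)\subseteq M'_U$. The condition on labels reads
$L(w)\subseteq L'(g(w))$. So the two categories have the same morphisms,
composed in the same way.

Finally, take any covering model $f:E\to B$, and let $M$ be its set of
worlds. Put $w\sim_U w'$ when $f(\partial_U w)$ and $f(\partial_U w')$ are
defined and equal. Then (a) holds because $f$ commutes with faces. Also,
$w\sim_U w$ iff $w$ has a $U$-face, which gives (b) and groundedness.
Projectivity says that $w\mapsto\partial_U w$ is a bijection
$M_U\to E(U)$. Surjectivity says that $[w]_U\mapsto f(\partial_U w)$ is a
bijection $M_U/{\sim_U}\to B(U)$. These bijections commute with faces and
with the covering maps, so they identify $\sigma(M)$ with~$f$.
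\end{IEEEproof}

\begin{remark}\label{rem:iso}
This is \cite[Theorem~1]{GKLR}, with two tacit conventions spelled out.
Frames must be grounded, since every frame that comes from a covering is.
And a frame does not remember the names of the simplices of~$B$, so the
two translations are strictly inverse only on normal forms; on all
coverings they form an equivalence. Dropping the labels gives the same
result for frames.
\end{remark}

\section{Properties of epistemic models}
\label{sec:props}

Table~\ref{tab:props} lists the properties that define the sub-classes
of~\cite{GKLR}, together with groundedness. We keep the empty group apart
from the others: standard group knowledge concerns non-empty groups, and
its analogue for $U=\varnothing$ is trivial empty-group knowledge.
Likewise, maximality ignores the $(-1)$-simplices, as the frame condition
of~\cite{GKLR} requires.

\begin{table*}[t]
\caption{Properties of frames and coverings, and their axioms.}
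\label{tab:props}
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Property & Frame condition (for all $w,w',U$) &
Covering $f:E\to B$ & Axiom\\
\hline
Grounded & $w\sim_\varnothing w$ & always holds & $\ax{G}$\\
No empty worlds & $\live w\neq\varnothing$ &
worlds have dimension $\geq 0$ & $\ax{NE}$\\
Pure & $\live w=A$ & worlds have dimension $n-1$ & $\ax{Pure}$\\
Maximal &
if $\varnothing\neq U\subseteq\live w$, some $v\sim_U w$ has $\live v=U$ &
simplices of $B$ of dimension $\geq0$ are images of worlds & $\ax{Max}$\\
Minimal & if $w\sim_{\live w}w'$, then $\live w=\live{w'}$ &
images of worlds are maximal in $B$ & $\ax{Min}$\\
Proper & if $w\sim_{\live w}w'$ and $\live w=\live{w'}$, then $w=w'$ &
$f$ is injective on worlds & $\ax{P}$\\
\hline
Trivial empty-group knowledge & $w\sim_\varnothing w'$ &
$B$ has at most one $(-1)$-simplex & \\
Standard group knowledge &
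${\sim_U}=\bigcap_{a\in U}{\sim_a}$ if $U\neq\varnothing$ &
$B$ is a simplicial complex & \\
\hline
\end{tabular}
\end{table*}

In $\sigma(M)$, the image of a world $w$ is $[w]_{\live w}$. The simplex
$[w]_U$ has vertices $[w]_a$ for $a\in U$, and it is a face of $[w']_V$
iff $U\subseteq V$ and $w\sim_U w'$. Substituting these descriptions in
the third column of the table gives the second. So a grounded model and
its covering have the same properties, and from now on we work with
frames.

The first six properties correspond to the following axioms:
\begin{itemize}
\item ($\ax{G}$) $\alive{\varnothing}$;
\item ($\ax{NE}$) $\bigvee_{a\in A}\alive{\{a\}}$;
\item ($\ax{Pure}$) $\alive{A}$;
\item ($\ax{Max}$) $\alive{U}\Rightarrow\neg D_U\neg\dead{U^c}$,
for $U\neq\varnothing$;
\item ($\ax{Min}$) $\alive{U}\land\dead{U^c}\Rightarrow D_U\dead{U^c}$;
\item ($\ax{P}$) $\alive{U}\land\dead{U^c}\land\varphi\Rightarrow
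D_U(\dead{U^c}\Rightarrow\varphi)$.
\end{itemize}
A model \emph{validates} an axiom if all its instances hold in all worlds.
It is \emph{separated} if no two distinct worlds satisfy the same
formulas.

\begin{lemma}\label{lem:corr}
For each axiom above other than $\ax{P}$, a model validates the axiom iff
it has the corresponding property. Proper models validate~$\ax{P}$, and
separated models that validate $\ax{P}$ are proper.
\end{lemma}

\begin{IEEEproof}
We have $w\models\alive{U}$ iff $w\sim_U w$, and $w\models\dead{U^c}$ iff
$\live w\subseteq U$. This settles $\ax{G}$, $\ax{NE}$ and $\ax{Pure}$.
When $w\sim_U w'$, all of $U$ is alive in both worlds, so in either of
them $\dead{U^c}$ says that the set of alive agents is exactly~$U$.
Thus $\ax{Max}$ and $\ax{Min}$ restate their frame conditions. Likewise,
$\ax{P}$ says that if $w\sim_{\live w}w'$ and $\live w=\live{w'}$, then
every formula true in $w$ is true in~$w'$. This follows from $w=w'$, and
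in a separated model it implies $w=w'$.
\end{IEEEproof}

\section{Axiomatization of the sub-classes}
\label{sec:axiom}

\subsection{Standard group knowledge}

\begin{definition}\label{def:stamp}
Let $M$ be a model. A \emph{stamped world} is a triple $s=(w,t,r)$, with
$w\in M$, $t:\live w\to\mathbb N$ and $r:\live w\to M$, such that for all
$V\subseteq\live w$ and $a\in V$,
\begin{equation}\tag{$\star$}\label{eq:star}
t(a)=\max t(V)\quad\Longrightarrow\quad r(a)\sim_V w .
\end{equation}
The \emph{record} of an agent $a\in\live w$ is the pair $(t(a),r(a))$.
Let $M^\star$ be the set of stamped worlds. For $s=(w,t,r)$ and
$s'=(w',t',r')$, put $s\approx_U s'$ when $w\sim_\varnothing w'$ and every
agent of $U$ has a record in both, the same one. Finally, let $\pi(s)=w$,
and give $s$ the valuation of~$w$.
\end{definition}

\begin{example}\label{ex:edges}
Take two agents and two parallel edges $w_0,w_1$: neither agent can tell
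them apart, but the pair can. A vertex of $M^\star$ is an agent with a
timestamp and one of the names $w_0,w_1$. Vertices of different colors and
different timestamps span exactly one edge, which is a copy of the world
named by the later vertex. With equal timestamps, they span an edge only
if they name the same world. An agent alone cannot tell which world it is
in, because the other record may be more recent.
\end{example}

\begin{theorem}\label{thm:stamp}
For every model $M$, the structure $M^\star$ is a model with standard
group knowledge, and $\pi:M^\star\to M$ is a surjective functional
bisimulation. Every property of Table~\ref{tab:props} that holds in $M$
holds in~$M^\star$.
\end{theorem}

\begin{IEEEproof}
By their form, the relations $\approx_U$ are symmetric and transitive,
satisfy~(a), and are intersections of the $\approx_a$ when
$U\neq\varnothing$. By~\eqref{eq:live}, $s\approx_U s$ iff
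$\pi(s)\sim_U\pi(s)$, which gives (b) and $\live s=\live{\pi(s)}$.
Giving all agents of $\live w$ the record $(0,w)$ shows that $\pi$ is
surjective. Below, $s=(w,t,r)$ and $s'=(w',t',r')$.

\emph{Forth.} Let $s\approx_U s'$. If $U=\varnothing$, then $w\sim_U w'$
by definition. Otherwise, pick $a\in U$ with the largest timestamp; it is
also largest in~$s'$. By~\eqref{eq:star},
\[
w\ \sim_U\ r(a)=r'(a)\ \sim_U\ w'.
\]

\emph{Back.} Given $s$ and $w'$ with $w\sim_U w'$, choose $\tau$ larger
than every element of $t(U)$. Define $s'$ over $w'$ by keeping the records
of~$U$, and giving the record $(\tau,w')$ to the agents of
$\live{w'}\setminus U$. To check~\eqref{eq:star}, let $a$ have the largest
timestamp in $V\subseteq\live{w'}$. If $V\subseteq U$, then
$r'(a)=r(a)\sim_V w\sim_V w'$. If not, that timestamp is~$\tau$, so
$r'(a)=w'\sim_V w'$. Hence $s'\in M^\star$, and $s\approx_U s'$.

\emph{Properties.} The two models validate the same formulas, so
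Lemma~\ref{lem:corr} transfers the first five properties. Trivial
empty-group knowledge transfers by the definition
of~$\approx_\varnothing$. If $M$ is proper, $s\approx_{\live s}s'$ and
$\live s=\live{s'}$, then $w=w'$ by (forth). All the records agree as
well, so $s=s'$.
\end{IEEEproof}

By Theorem~\ref{thm:equiv}, it follows that every covering model is
bisimilar to one whose base is a simplicial complex.

\subsection{Soundness and completeness}

The logic $\ECn$ has the propositional tautologies, modus ponens,
necessitation for each~$D_U$, and the axioms:
\begin{itemize}
\item ($\ax{K}$) $D_U(\varphi\Rightarrow\psi)\Rightarrow
(D_U\varphi\Rightarrow D_U\psi)$;
\item ($\ax{B}$) $\varphi\Rightarrow D_U\neg D_U\neg\varphi$;
\item ($\ax{4}$) $D_U\varphi\Rightarrow D_UD_U\varphi$;
\item ($\ax{Mono}$) $D_U\varphi\Rightarrow D_V\varphi$, for $U\subseteq V$;
\item ($\ax{Union}$) $\alive{U}\land\alive{V}\Rightarrow\alive{U\cup V}$.
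\end{itemize}
For a set $S$ of axioms from Table~\ref{tab:props}, an \emph{$S$-model} is
a model with the corresponding properties. A logic is \emph{strongly
complete} for a class of models if each consistent set of formulas holds
at some world of some model in the class.

\begin{theorem}\label{thm:main}
Let $S\subseteq\{\ax{G},\ax{NE},\ax{Pure},\ax{Max},\ax{Min},\ax{P}\}$.
The logic $\ECn+S$ is sound for all $S$-models, and strongly complete for
$S$-models with standard group knowledge. If $S$ contains $\ax{G}$,
$\ax{NE}$ or $\ax{Pure}$, these models may also be required to have
trivial empty-group knowledge.
\end{theorem}

\begin{IEEEproof}
\emph{Soundness.} The rules and $\ax{K}$ are sound for arbitrary
relations. Axioms $\ax{B}$, $\ax{4}$, $\ax{Mono}$ and $\ax{Union}$ follow
from symmetry, transitivity, (a) and~(b), respectively.
Lemma~\ref{lem:corr} covers~$S$.

\emph{Canonical model.} We recall the usual argument~\cite{BRV}. The
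worlds are the maximal consistent sets, with $L(\Gamma)=\Gamma\cap\AP$,
and $\Gamma\sim_U\Delta$ when $D_U\varphi\in\Gamma$ implies
$\varphi\in\Delta$. Then $\Gamma\models\varphi$ iff $\varphi\in\Gamma$, by
induction on~$\varphi$. The only step that is not immediate is to find,
when $D_U\varphi\notin\Gamma$, a successor of $\Gamma$
containing~$\neg\varphi$. The set
$\{\neg\varphi\}\cup\{\psi\mid D_U\psi\in\Gamma\}$ is consistent, since
otherwise necessitation and $\ax{K}$ would put $D_U\varphi$ in~$\Gamma$.
Any maximal consistent extension of it will do.

The relations are transitive by $\ax{4}$ and satisfy (a) by $\ax{Mono}$.
They are symmetric: if $\Gamma\sim_U\Delta$ and $\varphi\notin\Gamma$,
then $D_U\neg D_U\varphi\in\Gamma$ by~$\ax{B}$, so
$D_U\varphi\notin\Delta$. Consequently $\Gamma\sim_U\Gamma$ iff
$\alive{U}\in\Gamma$, and (b) is $\ax{Union}$. We have obtained a
separated model that validates~$S$.

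\emph{Completeness.} Extend a given consistent set to a world~$\Gamma$,
and let $M=\{\Gamma\}\cup\{\Delta\mid\Gamma\sim_\varnothing\Delta\}$.
By (a) and transitivity, $M$ is closed under every~$\sim_U$, so
restricting to $M$ changes no truth value. By Lemma~\ref{lem:corr}, $M$ is
an $S$-model. If $S$ contains $\ax{G}$, $\ax{NE}$ or $\ax{Pure}$, then
$\Gamma\sim_\varnothing\Gamma$, so $M$ is a single
$\sim_\varnothing$-class. By Theorem~\ref{thm:stamp}, $M^\star$ has all
the required properties, and any stamped world over $\Gamma$ satisfies
the given set.
\end{IEEEproof}

Completeness passes to larger classes, and soundness to smaller ones.
Thus $S=\varnothing$ gives Theorems~2 and~6 of~\cite{GKLR}. Its
Theorems~3, 4 and~5 are the cases where $S$ consists of $\ax{NE}$,
$\ax{P}$, and one of $\ax{Max}$, $\ax{Min}$, $\ax{Pure}$.
Theorem~\ref{thm:equiv} gives the geometric form.

\begin{corollary}\label{cor:cov}
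Let $S\subseteq\{\ax{NE},\ax{Pure},\ax{Max},\ax{Min},\ax{P}\}$.
The logic $\ECn+\ax{G}+S$ is sound and strongly complete for the covering
models with the properties in~$S$. This remains true if the base must be
a simplicial complex with a single $(-1)$-simplex.
\end{corollary}

\begin{remark}\label{rem:empty}
By $\ax{Mono}$, axiom $\ax{G}$ follows from either $\ax{NE}$ or
$\ax{Pure}$. In general it cannot be omitted. It holds in every covering
model, but fails in the one-world model whose relations are all empty, so
$\ECn$ does not prove it. Hence \cite[Corollary~2]{GKLR} needs~$\ax{G}$,
which is just the nullary case of $\ax{Union}$. The same goes for
\cite[Theorem~6]{GKLR} if standard group knowledge is taken to include
$U=\varnothing$. That reading is the case $S=\{\ax{G}\}$ of
Theorem~\ref{thm:main}.
\end{remark}

\subsection{Finite models}

The proof of the main results is now complete. We add an answer to a
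concern raised in~\cite{GKLR}, that the simplicial complex obtained from
a small model is infinite.

Following~\cite{IL}, let $T_k$ be the set of words of length $k$ over
$\mathbb Z/3$. Write $p\prec q$ if $q_i=p_i+1$ at the first position $i$
where $p$ and $q$ differ. A \emph{chain} is a subset of $T_k$ that is
linearly ordered by~$\prec$.

\begin{lemma}[\cite{IL}]\label{lem:IL}
For every chain $C\subseteq T_k$ with $|C|\leq k$, there is $\tau\in T_k$
such that $p\prec\tau$ for all $p\in C$.
\end{lemma}

\begin{IEEEproof}
We use induction on $k$, the case $C=\varnothing$ being trivial.
Three words with distinct first letters form a cycle. So there is a
letter $d$ such that some word of $C$ starts with~$d$, and all start with
$d$ or $d+1$. The tails of those starting with $d+1$ form a chain of size
at most $k-1$ in $T_{k-1}$. Take a word above this chain, and prefix it
with $d+1$.
\end{IEEEproof}

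\begin{theorem}\label{thm:finite}
If $M$ has $m<\infty$ worlds, the conclusions of Theorem~\ref{thm:stamp}
hold for a model with at most $3^{n(n-1)}m^{n+1}$ worlds. When $M$ is
grounded, the associated simplicial complex has at most $n\,3^{n-1}m$
vertices.
\end{theorem}

\begin{IEEEproof}
In Definition~\ref{def:stamp}, replace $\mathbb N$ by $T_{n-1}$, and
require $t(\live w)$ to be a chain. Each non-empty $t(V)$ still has a
maximum, which depends only on the records of~$V$, and any fixed word can
play the role of~$0$. In the back step, $\tau$ is used only if
$U\neq\live{w'}$. Then $|t(U)|\leq n-1$, so Lemma~\ref{lem:IL}
supplies~$\tau$, and $t(U)\cup\{\tau\}$ is a chain with maximum~$\tau$.
The rest of the proof is unchanged.

There are $3^{n-1}m$ possible records, and a stamped world is a world with
at most $n$ of them. By (a) and~\eqref{eq:star}, a record determines the
$\sim_\varnothing$-class of the underlying world. Hence a vertex is
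determined by an agent and a record.
\end{IEEEproof}

\section{Conclusions and future work}

One timestamped record per agent is enough to turn primitive group
knowledge into the pooled knowledge of the members. Together with the
ordinary canonical model, this axiomatizes all the sub-classes
of~\cite{GKLR} at once, with or without the restriction to simplicial
complexes.

The construction preserves finiteness, but not homotopy type: the circle
of Example~\ref{ex:edges} becomes a graph with many independent cycles.
It would be interesting to know which semi-simplicial models have a
bisimilar simplicial complex of the same homotopy type, and how far the
bounds of Theorem~\ref{thm:finite} can be lowered.

\end{document}
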